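\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{\langle #1\rangle_{\partial}}
\newcommand{\nn}{\mathbf n}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sch}{\mathfrak S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The stable pattern of a bistable MCRD system]{Uniqueness of the stable pattern in mass-conserving reaction-diffusion systems with bistable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

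\begin{abstract}
Mass-conserving reaction-diffusion (MCRD) systems serve as models of cell polarity because they are believed to select a single polarized domain. We prove that, for a general bistable reaction term, this is the only stable pattern. On a ball of any dimension $N\ge2$, for each mass in the coexistence range and small diffusivity of the slow species, there is exactly one stable nonconstant steady state up to rotation. Its interface converges to a spherical cap orthogonal to the boundary. Every other nonconstant steady state in a fixed compact part of the bistable range is unstable, including the radial transition-layer solutions. The required sign condition on the reaction term is necessary. On uniformly convex domains, stable patterns have bounded interfacial energy and a connected limiting interface. We assume no symmetry, layer ansatz, energy bound or Lyapunov functional.
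\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

\subsection{The mass-conserving system}
A polarizing cell has to form one front rather than several. Ishihara {\it et al.} \cite{IOM} identified conservation of mass as a mechanism for this selection, and Mori {\it et al.} \cite{MJE} proposed the bistable wave-pinning model. On a smooth bounded domain $\Omega\subset\mathbb R^N$ with outer normal $\nn$, it reads
\begin{equation}\label{sys}
\begin{cases}
u_t=\vep^2\Delta u+f(u,v),\quad v_t=d\Delta v-f(u,v)&\text{in }\Omega\times(0,\infty),\\
\partial_\nn u=\partial_\nn v=0&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
where $0<\vep\ll1$ and $d\ge d_0>0$. The standard example is
\begin{equation}\label{example}
f(u,v)=-u+\Big(k_0+\frac{k_1u^2}{1+u^2}\Big)v,\qquad k_1>8k_0>0 .
\end{equation}
The mass $M=\bar u+\bar v$ is conserved, where a bar denotes the average over $\Omega$. Put $\delta=\vep^2/d$ and $\tau=1-\delta$. At a steady state $\eta=v+\delta u$ is constant, and
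\begin{equation}\label{scalar}
\vep^2\Delta u+f(u,\eta-\delta u)=0,\qquad \partial_\nn u=0,\qquad \eta=M-\tau\bar u .
\end{equation}

We use the structural conditions of \cite{HLY}, on a fixed compact interval $\mathcal V$.
\begin{enumerate}
\item[(A1)] (\textbf{Bistability}). $f\in C^\infty(\mathbb R^2)$. For $v$ in a neighborhood of $\mathcal V$, the zeros of $f(\cdot,v)$ are $h^-(v)<h^0(v)<h^+(v)$, and $f_u(h^\pm(v),v)<0<f_u(h^0(v),v)$.
\item[(A2)] (\textbf{Transversality}). $f_u<f_v$ at $(h^\pm(v),v)$ for $v\in\mathcal V$.
\item[(A3)] (\textbf{Mass balance}). The function $J(v)=\int_{h^-(v)}^{h^+(v)}f(s,v)\,ds$ has exactly one zero $v^*$ in $\mathcal V$. It is an interior point, and $J'(v^*)\ne0$.
\end{enumerate}
For \eqref{example} we have $f_v>0$ and $J'>0$, so $\mathcal V$ can be any compact subinterval of the bistable range with $v^*$ in its interior.

For $N=1$, single-layer solutions were constructed in \cite{KTI,IK} and shown to be stable when $J'(v^*)>0$. Multi-layer solutions of the one-dimensional shadow system were recently shown to be unstable \cite{IKT}. For general $N$, He, Liu and Ye \cite{HLY} constructed radial transition-layer solutions on the ball, and left their stability to later work. Formal and numerical studies \cite{BW,KSU} predict that patterns coarsen to a single domain.

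To confirm that only one pattern can persist, one must deal with all steady states, and not just those given by an ansatz. For special reaction terms, \eqref{sys} has a Lyapunov functional, and stability is decided by a self-adjoint operator \cite{MO,LMS}, as for the Cahn--Hilliard equation \cite{BF}. For the Cahn--Hilliard energy, Sternberg and Zumbrun \cite{SZ} proved that stable critical points in strictly convex domains have connected transition layers. For sharp interfaces, Wang and Xia \cite{WX} proved that stable capillary hypersurfaces in a ball are umbilical. These results do not apply to a general $f$, for which no variational structure is available.

\subsection{Statement of the main results}
Let $N\ge2$, write $h^\pm=h^\pm(v^*)$, and fix
\[
M\in I_{v^*}:=(v^*+h^-,\,v^*+h^+),\qquad d_0>0 .
\]
A \emph{pattern} is a nonconstant steady state of \eqref{sys} with mass $M$ and $v(\overline\Omega)\subset\mathcal V$. It is \emph{stable} if the linearization of \eqref{sys} has no eigenvalue with positive real part. Let $U_*$ be the increasing solution of $U_*''+f(U_*,v^*)=0$ with $U_*(\pm\infty)=h^\pm$ and $U_*(0)=h^0(v^*)$, and let $\sigma_*=\int_{\mathbb R}(U_*')^2$.

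Up to rotation, there is exactly one set $E\subset B_1$ that is cut off by a sphere or hyperplane orthogonal to $\partial B_1$ and satisfies
\begin{equation}\label{vol}
\frac{|E|}{|B_1|}=\frac{M-v^*-h^-}{h^+-h^-}.
\end{equation}
We call $\Gamma_*=\overline{\partial E\cap B_1}$ the \emph{cap}. Let $H_*$ be the sum of its principal curvatures, counted positive when $E$ is convex.

\begin{theorem}\label{main}
Assume {\upshape(A1)--(A3)} and $J'(v^*)>0$, and let $\Omega=B_1$. There is $\bar\vep>0$ such that, for $\vep\le\bar\vep$ and $d\ge d_0$, system \eqref{sys} has exactly one stable pattern $(u,v)$ up to rotation. After a rotation, it has the following properties, with limits uniform in $d\ge d_0$.
\begin{enumerate}
\item[(i)] It is symmetric about the axis of $\Gamma_*$. As $\vep\to0$, $u\to h^+$ locally uniformly on $\overline E\setminus\Gamma_*$, $u\to h^-$ locally uniformly on $\overline\Omega\setminus\overline E$, and $\vep\int_\Omega|\nabla u|^2\to\sigma_*|\Gamma_*|$.
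\item[(ii)] $v=v^*+\vep\sigma_*H_*/J'(v^*)+o(\vep)$ uniformly on $\overline\Omega$.
\item[(iii)] On mass-preserving perturbations, $0$ is a semisimple eigenvalue of multiplicity $N-1$, generated by rotations. The rest of the spectrum lies in $\{\re z\le-c\vep^2\}$, with $c>0$ independent of $\vep$ and $d$. Solutions of mass $M$ that start sufficiently close to $(u,v)$ stay close to it and converge exponentially to a rotation of it.
\end{enumerate}
\end{theorem}

Part of the argument works on any smooth \emph{uniformly convex} domain, that is, one whose boundary has positive definite second fundamental form $\II$.

\begin{theorem}\label{convex}
Assume {\upshape(A1)--(A3)}, and let $\Omega$ be uniformly convex.
\begin{enumerate}
\item[(i)] If $J'(v^*)<0$, there is no stable pattern for small $\vep$ and $d\ge d_0$.
\item[(ii)] Any sequence of stable patterns with $\vep\to0$ and $d\ge d_0$ satisfies $\vep\int_\Omega|\nabla u|^2\le C$ and $|v-v^*|\le C\vep$. Along a subsequence, the sets $\{h^-+\gamma\le u\le h^+-\gamma\}$ converge in Hausdorff distance, for all small $\gamma>0$, to one connected compact set $\Gamma$ with $\mathcal H^{N-1}(\Gamma)<\infty$.
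\end{enumerate}
\end{theorem}

\begin{remark}\upshape
(a) After a change of time scale, \eqref{sys} is the system of \cite{HLY} with $D=d/\vep$. Hence, for $N\ge2$ and $D\ge d_0/\vep$, both families of radial solutions constructed there are unstable.

(b) All patterns with several droplets, spikes or fine-scale oscillations are unstable as well. A single interior droplet is neutrally stable in the sharp-interface limit, and its instability is exponentially weak.
\end{remark}

The proof has three steps. First, we show that the resolvent of the linearization is close to a self-adjoint operator in a Schatten norm. An argument in the spirit of Kahan \cite{Ka} then converts spectral stability into an inequality for a quadratic form, without a spectral gap. Second, we apply this inequality to the level sets of $u$, weighted by the normalized energy, following the point of view of \cite{Il,SZ,To}. The test functions of Wang and Xia \cite{WX} identify the limit before any regularity is known, and a De Giorgi iteration modeled on that of Bellettini \cite{Be} gives uniform convergence. Third, we exclude interior droplets and prove a convexity estimate near the cap. This yields uniqueness and, by continuation, existence.

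Sections 2, 3 and 4 contain the estimates for these three steps. Section 5 proves the main results.

\section{Spectral analysis of stable patterns}
In Sections 2--4 we consider a sequence of stable patterns with $\vep\to0$ and $d\ge d_0$, on a uniformly convex domain containing the origin. We pass to subsequences without comment. Positive constants $c,C$ do not depend on $\vep$ or $d$. We put $n=N-1$, write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and set $\|\varphi\|_\vep^2=\|\varphi\|^2+\vep^2\|\nabla\varphi\|^2$.

\subsection{Preliminaries}
By the maximum principle $u$ is uniformly bounded, so $\eta\to\eta_\infty\in\mathcal V$. Set
\[
g(s)=f(s,\eta-\delta s),\qquad b=f_v(u,v),\qquad L=\vep^2\Delta+g'(u),\qquad m=\vep|\nabla u|,\qquad\sigma=\|m\|^2 .
\]
Let $Q(\varphi,\vartheta)=\int(\vep^2\nabla\varphi\cdot\nabla\vartheta-g'(u)\varphi\vartheta)$ and $Q(\varphi)=Q(\varphi,\varphi)$. Let $\lambda_1$ be the largest Neumann eigenvalue of $L$, and put $\Lambda=\lambda_1/\vep^2$.

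On a large fixed interval $g$ has three zeros $h_-<h_0<h_+$, and $h_-<u<h_+$. The \emph{layer} is $S_\gamma=\{h_-+\gamma\le u\le h_+-\gamma\}$. Here $\gamma\le\gamma_0$, and $\gamma_0$ is so small that $g'(u)\le-c$ outside $S_{\gamma_0}$. Harnack's inequality and the barriers $\cosh(c|x-x_0|/\vep)$ give
\begin{equation}\label{decay}
m\le C\dist(u,\{h_-,h_+\})\le Ce^{-c\dist(x,S_{\gamma_0})/\vep}.
\end{equation}

In terms of the variations $(\varphi,\psi)$ of $(u,v+\delta u)$, the linearization is $\cA=\cA_1$, where
\begin{equation}\label{At}
\cA_t(\varphi,\psi)=\big(L\varphi+tb\psi,\ d\Delta\psi-\tau(L\varphi+tb\psi)\big),\qquad 0\le t\le1 .
\end{equation}
In the original variables $(\varphi,\psi-\delta\varphi)$, it is a uniformly bounded perturbation of $\operatorname{diag}(\vep^2\Delta,d\Delta)$.

Where $m>0$, define
\[
\nu=\frac{\nabla u}{|\nabla u|},\qquad \Pi=I-\nu\otimes\nu,\qquad A=|\nabla\nu|,\qquad \HH=(\dv\nu)\nu-\partial_\nu\nu .
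\]
Then $|\HH|\le CA$. We use the probability measure $\mu=\sigma^{-1}m^2dx$ and write
\[
\av F=\int_\Omega F\,d\mu,\qquad \bv F=\sigma^{-1}\int_{\partial\Omega}Fm^2 .
\]
The first identity below is that of Sternberg and Zumbrun \cite{SZ}.

\begin{lemma}
If the functions $\zeta,\vartheta$ and the vector field $X$ are Lipschitz functions of $(x,u,\nu)$, then
\begin{align}
Q(m\zeta,m\vartheta)&=\vep^2\sigma\big(\av{\nabla\zeta\cdot\nabla\vartheta-A^2\zeta\vartheta}-\bv{\II(\nu,\nu)\zeta\vartheta}\big),\label{SZ}\\
\av{\Pi:\nabla X}&=\av{X\cdot\HH}+\bv{X\cdot\nn}.\label{FV}
\end{align}
In particular, $c\le\av{A^2}+\bv{\II(\nu,\nu)}\le\Lambda$.
\end{lemma}
\begin{proof}
The vector $p=\vep\nabla u=m\nu$ solves $Lp=0$. On $\partial\Omega$ we have $Y\cdot\partial_\nn p=-\II(p,Y)$ for tangent $Y$. Testing with $\zeta^2p$ and polarizing gives \eqref{SZ}. The divergence theorem for $m^2\Pi X$, together with $\Pi\nabla m=m\partial_\nu\nu$, gives \eqref{FV}. These products are Lipschitz, and their gradients vanish a.e.\ on $\{m=0\}$. For the last statement take $\zeta=\vartheta=1$ and $X=x$.
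\end{proof}

A \emph{blow-up} is a local smooth limit of $u(x_\vep+\vep\,\cdot)$, extended by even reflection if it is defined on a half-space. It solves $\Delta U+f(U,\eta_\infty)=0$ in $\mathbb R^N$ and takes values between $h^\pm(\eta_\infty)$. Such a solution is \emph{stable} if $-\Delta-f_u(U,\eta_\infty)\ge0$.

If $A|\nabla U|=0$ on a ball, then $U$ is one-dimensional, by unique continuation for its directional derivatives. A stable one-dimensional solution is monotone. It is therefore either one of the constants $h^\pm(\eta_\infty)$ or a front joining them, and the latter requires $J(\eta_\infty)=0$.

\begin{lemma}\label{sparse}
As $R\to\infty$, the average of $\dist(U,\{h^\pm(\eta_\infty)\})$ over $B_R$ tends to $0$, uniformly over stable entire solutions $U$.
\end{lemma}
\begin{proof}
Suppose that the average is at least $c$ for $U_j$ on $B_{R_j}$, where $R_j\to\infty$. Fix $R$. For a fixed fraction of the points $x\in B_{R_j}$, the average over $B_R(x)$ is at least $c/2$. Stability and \eqref{SZ} give $\int_{B_{2R_j}}A^2|\nabla U_j|^2\le CR_j^{N-2}$. So we can choose such points $x_j$ with $\int_{B_1(x_j)}A^2|\nabla U_j|^2\to0$. The limit of $U_j(x_j+\cdot)$ is stable and one-dimensional, and its average over $B_R$ is at most $C/R$. For large $R$ this is a contradiction.
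\end{proof}

\subsection{Statement of the comparison principle}
Mass-preserving perturbations satisfy $\bar\psi=-\tau\bar\varphi$. We identify this space with $L^2\oplus L^2_0$ through $(\varphi,\psi-\bar\psi)$, where $L^2_0$ consists of the functions with mean zero. Let $\|\cdot\|_\Sch$ be the Schatten norm with exponent $N$, and write $(F\otimes G)\varphi=(G,\varphi)F$.

\begin{theorem}\label{comp}
We have $\lambda_1\to0$, $\eta_\infty=v^*$ and $J'(v^*)>0$. There are numbers $k=k_\vep\in[c,C]$ such that $L_k=L-k\,m\otimes m$ has the following properties.
\begin{enumerate}
\item[(i)] If $2\lambda_1\le Z\to0$, then $\|Z(Z-\cA)^{-1}-Z(Z-L_k)^{-1}\oplus0\|_\Sch\to0$ on $L^2\oplus L_0^2$.
\item[(ii)] $L_k\le o(\lambda_1)$. In particular, $Q(\varphi)\ge-o(\lambda_1)\|\varphi\|^2$ whenever $(\varphi,m)=0$.
\end{enumerate}
\end{theorem}

Spectral stability enters through the following lemma.

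\begin{lemma}\label{matsaev}
Let $\mathcal R$ be compact with spectral radius at most $1$, and let $\mathcal R_0$ be compact and self-adjoint. Then $\|(\mathcal R_0-1)_+\|_\Sch\le C\|\mathcal R-\mathcal R_0\|_\Sch$, where $C$ depends only on $N$.
\end{lemma}
\begin{proof}
Compress to finite-dimensional spectral subspaces of $\mathcal R_0$. By upper semicontinuity of the spectral radius, it suffices to treat matrices. Choose an orthonormal basis in which $\mathcal R$ is upper triangular. Matsaev's theorem \cite[Ch.~III, \S6]{GK} says that triangular truncation is bounded, independently of the dimension, in each Schatten norm with exponent in $(1,\infty)$. The strictly lower part of $\mathcal R_0$ is that of $\mathcal R_0-\mathcal R$, and the strictly upper part is its adjoint. Hence $\mathcal R_0=\re\operatorname{diag}\mathcal R+T\le1+T$, with $T$ self-adjoint and $\|T\|_\Sch\le C\|\mathcal R-\mathcal R_0\|_\Sch$. Now apply the min-max principle.
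\end{proof}

\subsection{The principal eigenvalue of $L$}
Let $\hat g(u)<0$ be the affine function of $u$ that agrees with $g'$ at $h_\pm$.

\begin{lemma}\label{fast}
We have $\dist(u,\{h_\pm\})\to0$ in $L^1$, $\sigma\to0$ and $\lambda_1\to0$. Moreover, suppose that $z\to z_\infty\neq0$, $\re z_\infty\ge0$ and $\dist(z,\operatorname{spec}L)\ge c$. Then, for small $\vep$, $z$ is not an eigenvalue of any $\cA_t$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Fix a large $Z$ and let $\mathcal R=Z(Z-\cA)^{-1}$, acting on $L^2\times L^2$ in the original variables. It is uniformly bounded, and stability implies that its spectral radius is at most $1$. Its second component is $(Z-d\Delta)^{-1}$ composed with a bounded operator, and so is bounded in $\Sch$. The first equation then shows that $\mathcal R-Z(Z-L-\delta b)^{-1}\oplus0$ is bounded in $\Sch$. By Lemma \ref{matsaev}, for each $s>0$ and small $\vep$, $L$ has at most $C_s$ eigenvalues above $s$.

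Thus at most $C_s$ disjoint balls of radius $R\vep$ support a function with $Q(\varphi)<-s\|\varphi\|^2$. Let $s\to0$ and $R\to\infty$ slowly. All blow-ups centered outside a set of measure $o(1)$ are then stable. Lemma \ref{sparse} and Fubini's theorem give the first assertion, and $\sigma=\int ug(u)\to0$.

\emph{Step 2.} Suppose that $\cA_t(\varphi,\psi)=z(\varphi,\psi)$, with $z$ as in the statement. Then $\psi\ne0$, and we take $\|\psi\|=1$. We have
\[
\varphi=t(z-L)^{-1}b\psi,\qquad d\|\nabla\psi\|^2+z+\tau z(\varphi,\psi)=0 .
\]
So $\psi$ is bounded in $H^1$, and $|\psi|^2$ is uniformly integrable. Put $\varphi_0=tb\psi/(z-\hat g)$. The functions $m$ and $g'(u)-\hat g$ are bounded and tend to $0$ in measure. Hence $(z-L)(\varphi-\varphi_0)\to0$ in the norm dual to $\|\cdot\|_\vep$, and $\|\varphi-\varphi_0\|\to0$. Therefore
\[
d\|\nabla\psi\|^2+\int\frac{z(z-\hat g+tb)}{z-\hat g}|\psi|^2\to0 .
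\]
At both wells, $-\hat g\ge c$ and $-\hat g+tb\ge c$ by (A1) and (A2). The two limiting values of the fraction are therefore positive if $z_\infty$ is real. Otherwise their imaginary parts are nonzero and have the sign of $\operatorname{Im}z_\infty$. Either case is a contradiction.

\emph{Step 3.} Suppose that $\lambda_1\to\lambda_\infty>0$. By Step 1, some small circle about $\lambda_\infty$ stays away from $\operatorname{spec}L$. By Step 2, the number of eigenvalues of $\cA_t$ inside it does not depend on $t$. This number is positive for $t=0$, which contradicts stability.
\end{proof}

\subsection{Comparison with the traveling front}
All blow-ups are now stable, so those centered in $S_\gamma$ are nonconstant. By compactness, $\int_{B_\vep(x)}m^2\ge c_\gamma\vep^N$ for $x\in S_\gamma$. Together with $\int g(u)^2=\int g'(u)m^2$, this gives
\begin{equation}\label{layer}
|S_\gamma|\le C_\gamma\sigma,\qquad \sigma\le C|S_{\gamma_0}|,\qquad \|g(u)\|^2\le C\sigma .
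\end{equation}
Since $\vep^2\int A^2m^2\le\lambda_1\sigma=o(|S_{\gamma_0}|)$, some blow-up centered in $S_{\gamma_0}$ is one-dimensional. Hence $\eta_\infty=v^*$.

Write the derivative of the increasing traveling front of $g$ \cite{FM} as a function $q$ of its value, and denote its speed by $\vep w$. Thus
\begin{equation}\label{front}
qq'+\vep wq+g=0,\qquad q>0\text{ on }(h_-,h_+),\qquad q(h_\pm)=0,\qquad \vep w\to0 .
\end{equation}
The graph of $q$ joins two hyperbolic saddles. So $q$ is smooth up to the endpoints, $|q'(h_\pm)|\ge c$, and $q$ converges smoothly to $U_*'\circ U_*^{-1}$. We write $q$ for $q(u)$ and set
\[
\Phi(s)=\int_{h_-}^sq,\qquad \omega=\vep\nabla u/q,\qquad y=1-|\omega|^2,\qquad \xi=q^2-m^2=q^2y .
\]
By \eqref{decay} and \eqref{layer}, $|\omega|\le C$ and $\|q\|^2\le C\sigma$. Direct differentiation gives
\begin{equation}\label{ids}
Lq=-q''\xi,\qquad \vep\dv\omega=\vep w+q'y,\qquad \nabla\xi=2m^2\HH-2wqm\nu,\qquad qm\nu=\vep\nabla\Phi(u).
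\end{equation}
Since $\bar u\to M-v^*\in(h^-,h^+)$, Lemma \ref{fast} shows that $\Phi(u)$ stays away from the constants in $L^1$. Poincar\'e's inequality and the last identity in \eqref{ids} then give
\begin{equation}\label{lower}
\sigma\ge c\vep .
\end{equation}

\begin{lemma}\label{disc}
We have $\int q^2(y^2+\vep^2|\nabla\omega|^2)\le C\lambda_1\sigma$ and $w^2\le C\Lambda$. In particular, $\|\xi\|^2+\|q-m\|^2\le C\lambda_1\sigma$.
\end{lemma}
\begin{proof}
By \eqref{ids}, $Q(q\zeta)=\int(\vep^2q^2|\nabla\zeta|^2+qq''\xi\zeta^2)$. Subtract $Q(q)\ge-\lambda_1\|q\|^2$ from $\sum_iQ(q\omega_i)=\sum_iQ(p_i)\le0$ to obtain
\begin{equation}\label{bochner}
\vep^2\int q^2|\nabla\omega|^2\le C\lambda_1\sigma+\int qq''\,q^2y^2 .
\end{equation}
Let $\beta=\lambda_1+\vep^2w^2$. Near the wells, $|q'|\ge c$ and $qq''$ is small. So \eqref{bochner} and the second identity in \eqref{ids} give $\int q^2y^2\le C\beta\sigma+C\int\xi^2$. The third identity gives $\vep^2\|\nabla\xi\|^2\le C\beta\sigma$.

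Given $\gamma$, Lemma \ref{sparse} provides $R$ such that at least half of each convex set $\Omega\cap B_{R\vep}(x)$, $x\in\Omega$, lies outside $S_\gamma$. Poincar\'e's inequality on a cover by such sets with bounded overlap yields
\[
\int\xi^2\le C\int_{\Omega\setminus S_\gamma}\xi^2+CR^2\vep^2\|\nabla\xi\|^2\le C\gamma^2\int q^2y^2+C_\gamma\beta\sigma .
\]
Taking $\gamma$ small, we get $\int q^2y^2\le C\beta\sigma$. Finally, $\int\omega\cdot\nabla\xi=-\int\xi\dv\omega$ and \eqref{ids} imply
\[
\vep|w|\sigma\le C\vep\int Am^2+C\int q^2|y|(\vep|w|+|y|)\le C(\sqrt{\lambda_1}+\beta)\sigma .
\]
As $\vep w\to0$, it follows that $\beta\le C\lambda_1$. The bound for $\nabla\omega$ follows from \eqref{bochner}.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}
Let $2\lambda_1\le Z\to0$. If $J'(v^*)<0$, we take $Z=C_1(\lambda_1+\sigma)$ with $C_1$ large. Put $K=(Z-L)^{-1}$ and $\|F\|_*^2=(KF,F)$. Then $0<K\le2/Z$, and $K$ preserves positivity. Since $Q(m)\le0$, we have
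\begin{equation}\label{star}
\|F\|_*\le\|F\|_\infty\|1\|_*,\qquad Z\|KF\|^2\le2\|F\|_*^2,\qquad \sigma/Z\le\|m\|_*^2\le2\sigma/Z .
\end{equation}

\emph{Step 1: correctors.} Let $F(s)$ be $1$ or $f_v(s,v^*)$, and put $k_F=\sigma_*^{-1}\int_{h^-}^{h^+}F$. By the Fredholm alternative, the equation
\[
\Theta''+f_u(U_*,v^*)\Theta=k_FU_*'-F(U_*)
\]
has a solution that tends exponentially to $F(h^\pm)/|f_u(h^\pm,v^*)|$ at $\pm\infty$. Modify it to equal these limits outside an interval that grows slowly as $\vep\to0$, and write the result as $\theta_F(U_*)$. Then
\[
L\theta_F(u)=k_Fq-F(u)-\theta_F''\xi+o_{L^\infty}(1).
\]
By Lemma \ref{disc}, for $F\in\{1,b\}$ we obtain
\[
F=k_Fm+(Z-L)\theta_F+e_F,\qquad e_F=o_{L^\infty}(1)+o_{L^2}(\sqrt\sigma).
\]
Here $k_1>0$, $k_b=J'(v^*)/\sigma_*$, $|\theta_F|\le C$ and $\vep\|\nabla\theta_F\|\to0$. By \eqref{star}, $\|e_F\|_*=o(\|1\|_*+\|m\|_*)$, and therefore $\|1\|_*\le C(1+\|m\|_*)$. It follows that
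\begin{gather*}
\sqrt Z\,\|KF-k_FKm\|=o(1+\|m\|_*),\\
\mathcal D:=|\Omega|/\tau+(Kb,1)=\beta_0+k_1k_b\|m\|_*^2+o(1+\|m\|_*^2),\qquad \beta_0:=\int(1+b/|\hat g|).
\end{gather*}
By (A2) and Lemma \ref{fast}, $c\le\beta_0\le C$. Hence $\mathcal D\ge c(1+\|m\|_*^2)$; when $k_b<0$ this uses the choice of $C_1$. Put $k=k_1k_b/\beta_0$, and compare the formulas
\[
K_1:=\Big(Z-L+\frac{\tau}{|\Omega|}b\otimes1\Big)^{-1}=K-\frac{Kb\otimes K1}{\mathcal D},\qquad
(Z-L_k)^{-1}=K-\frac{k\,Km\otimes Km}{1+k\|m\|_*^2}.
\]
Their difference has rank at most two and norm $o(1/Z)$. Also, $ZK_1$ is bounded, and
\begin{equation}\label{strong}
\|ZK_1F\|\le C\sqrt{Z+\sigma}\,\|F\|_\infty\qquad\text{for all }F\in L^\infty .
\end{equation}

\emph{Step 2: the full resolvent.} Let $K_0$ be $(Z-d\Delta)^{-1}$ composed with the projection onto $L^2_0$. The equation $(\varphi,\psi)=Z(Z-\cA)^{-1}(\varphi_0,\psi_0)$ reads
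\[
\varphi=ZK_1\varphi_0+ZK_1bK_0\varrho,\qquad \psi-\bar\psi=ZK_0\varrho,\qquad \varrho=\psi_0+\tau\varphi_0-\tau\varphi .
\]
The operator $K_0$ is the fixed operator $(-\Delta)^{-1}\in\Sch$ composed with a uniformly bounded one. By \eqref{strong}, $ZK_1b\to0$ strongly. Thus $ZK_1bK_0$ and $ZK_0$ tend to $0$ in $\Sch$, which proves (i).

Lemma \ref{matsaev} now gives $L_k\le o(Z)$. If $J'(v^*)<0$, the largest eigenvalue of $L_k$ is at least $\max\{\lambda_1,|k|\sigma\}\ge cZ$, a contradiction. So $J'(v^*)>0$, and the choice $Z=2\lambda_1$ gives (ii). \qed

\section{The limiting interface}

\subsection{Curvature and energy bounds}

\begin{lemma}\label{Lambda}
We have $\Lambda\le C$. Consequently, $\av{A^2}+\bv1+|w|\le C$.
\end{lemma}
\begin{proof}
Suppose that $r=\Lambda^{-1/2}\to0$. Localize the principal eigenfunction with a quadratic partition of unity at scale $Cr$. This produces $\varphi$, supported in a ball $B=B_{Cr}(x_\vep)$, with $\|\varphi\|=1$ and $Q(\varphi)\le-\lambda_1/2$. Let $\hat m=m/\|m\|$. The form $Q+\lambda_1\|\cdot\|^2$ is nonnegative, at most $\lambda_1/2$ at $\varphi$, and at most $\lambda_1$ at $\hat m$. If $(\varphi,\hat m)\to0$, then $\varphi-(\varphi,\hat m)\hat m$ violates Theorem \ref{comp}(ii). Hence $\mu(B)\ge c$.

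For $X=X(x)$ tangent to $\partial\Omega$, \eqref{FV} and \eqref{ids} give
\[
\sigma\av{\Pi:\nabla X}=-\int\big(\xi/2+\vep w\Phi(u)\big)\dv X .
\]
If $\dist(x_\vep,\partial\Omega)/r\to\infty$, let $Y=x-x_\vep$. Otherwise move $x_\vep$ to $\partial\Omega$, enlarging $B$, and take a tangent field $Y$ with $Y(x_\vep)=0$, $\nabla Y(x_\vep)=I$ and bounded second derivatives. Let $X$ be $Y$ cut off between the radii $Rr$ and $2Rr$. By Lemma \ref{disc} and \eqref{lower},
\[
n\mu(B_{Rr})\le C\mu(B_{2Rr}\setminus B_{Rr})+C\sqrt{\lambda_1}+C_Rr^{N-1}+o(1).
\]
Thus arbitrarily many disjoint annuli each have measure at least $c$, which is impossible.
\end{proof}

We may assume that $w\to n\kappa$, and that the image of $\mu$ under $(x,\nu)$ converges to a probability measure $V$ on $\overline\Omega\times S^n$. For smooth $\zeta(x,\nu)$, put $D\zeta=\Pi\zeta_x+\sum_i\zeta_{\nu_i}\nabla\nu_i$. We may also assume that all the limits
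\[
\mathcal B(\zeta,\vartheta)=\lim\big(\av{D\zeta\cdot D\vartheta-A^2\zeta\vartheta}-\bv{\II(\nu,\nu)\zeta\vartheta}\big)
\]
exist.

\begin{proposition}\label{weak}
Let $X$ and $\zeta$ be smooth functions of $(x,\nu)$.
\begin{enumerate}
\item[(i)] $\av{X\cdot(\HH-w\nu)}\to0$. Hence $\av{\zeta(\dv\nu-w)}\to0$ and $\av{X\cdot\partial_\nu\nu}\to0$.
\item[(ii)] If $\int\zeta\,dV=0$, then $\mathcal B(\zeta,\zeta)\ge0$.
\item[(iii)] $\sigma\le C\vep$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We now have $\int q^2y^2\le C\vep^2\sigma$ and $\int q^2|\nabla\omega|^2\le C\sigma$. The $W^{1,1}$ trace inequality gives $\int_{\partial\Omega}q^2y^2\le C\vep\sigma$. Since $\xi=m^2y+q^2y^2$, we get $\int_{\partial\Omega}|\xi|\le C\sqrt\vep\,\sigma$. Choose a smooth $\hat X(x,\omega)$ equal to $X(x,\omega/|\omega|)$ for $|\omega|\ge1/2$. Integration by parts shows that $\int\hat X\cdot\nabla\xi=o(\sigma)$. We may replace $\hat X$ by $X$, because $\int_{\{|\omega|<1/2\}}q^2\le C\vep^2\sigma$. Now use \eqref{ids}.

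(ii) Let $\chi(u)$ equal $0$ on $S_{\gamma_0}$ and $1$ outside $S_\gamma$, with $|\chi'|q\le C/|\log\gamma|$. By \eqref{SZ}, $c\|m\chi\|^2\le Q(m\chi)\le\int m^4(\chi')^2$. So $\mu(\Omega\setminus S_\gamma)\le C/|\log\gamma|^2$.

Next let $\chi_1(u)$ be a cutoff equal to $1$ on $S_\gamma$ and $0$ outside $S_{\gamma/2}$, and let $T'=\chi_1/q$. The function $\tilde\zeta=\zeta(x-\vep T(u)\nu,\nu)$ satisfies
\[
\nabla\tilde\zeta=D\zeta+(1-\chi_1|\omega|)(\nu\cdot\zeta_x)\nu+O_\gamma\big(\vep(1+A)\big).
\]
Apply Theorem \ref{comp}(ii) and \eqref{SZ} to $m(\tilde\zeta-\av{\tilde\zeta})$. Then let $\vep\to0$, and afterwards $\gamma\to0$.

(iii) For $X=X(x)$, Lemma \ref{disc} gives
\begin{equation}\label{BV}
\av{X\cdot\nu}=\frac\vep\sigma\int X\cdot\nabla\Phi(u)+o(1).
\end{equation}
If $\sigma/\vep\to\infty$, the right side tends to $0$. Then (ii) applies to each $\nu_i$, and summing over $i$ gives $\bv1\to0$. But \eqref{FV} and (i) yield $n=w\av{x\cdot\nu}+\bv{x\cdot\nn}+o(1)\to0$.
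\end{proof}

\subsection{Uniform convergence}
We use the isoperimetric inequality of Menne and Scharrer \cite[Theorem 3.5]{MS} in the following form. If $W$ is an $n$-varifold of finite mass in $\mathbb R^N$, not necessarily rectifiable, and $\theta>0$, then
\begin{equation}\label{iso}
\|W\|\{x:\|W\|(B_s(x))\ge\theta s^n\text{ for some }s\}\le C\big(\|W\|(\mathbb R^N)/\theta\big)^{1/n}\|\delta W\|(\mathbb R^N).
\end{equation}
Here $\delta W$ is the first variation.

\begin{lemma}\label{DG}
Given $\gamma\le\gamma_0$ and $1/2<t<t_0<1$, there is $a_*>0$ with the following property. Let $B_r$ be a fixed ball of radius $r\le1$ centered in $\overline\Omega$. Let $Y$ be a Killing field, possibly zero, that is tangent to $\partial\Omega\cap B_r$ and satisfies $|Y|,|\nabla Y|\le2$ on $B_r$. If
\[
\limsup r^{-n}\mu(B_r\cap\{Y\cdot\nu<t_0\})<a_*,
\]
then $m>0$ and $Y\cdot\nu\ge t$ on $S_\gamma\cap B_{r/2}$ for small $\vep$.
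\end{lemma}
\begin{proof}
Let $s>0$, $\zeta=(s-Y\cdot\nu)_+$ and $\chi\in C_c^\infty(B_r)$. The function $Y\cdot\nabla u$ solves the linearized Neumann problem in $B_r$, so $Q(mY\cdot\nu,m\zeta\chi^2)=0$. With \eqref{SZ}, this gives
\begin{equation}\label{cacc}
-\Lambda\av{\zeta^2\chi^2}\le\frac{Q(m\zeta\chi)}{\vep^2\sigma}\le\av{\zeta^2|\nabla\chi|^2}-s\av{A^2\zeta\chi^2}.
\end{equation}
Put $t_j=t+2^{-j}(t_0-t)$, $r_j=(1+2^{-j})r/2$ and
\[
F_j=B_{r_j}\cap\{m>0,\ Y\cdot\nu<t_j\},\qquad a_j=r^{-n}\mu(F_j).
\]
We only use indices $j=O(\log|\log\vep|)$, and we write $C_j=C^{j+1}$.

For $x\in S_\gamma\cap B_{r_1}$, either $m(x)\ge c$ or $\sup_{B_\vep(x)}(m/2-\vep Y\cdot\nabla u)\ge c$. Otherwise some nonconstant blow-up would satisfy $\nabla U(0)=0$ and $e\cdot\nabla U\ge|\nabla U|/2$ near $0$ for some vector $e$. The strong maximum principle and unique continuation exclude this. Since $\vep\nabla u$ is Lipschitz at scale $\vep$ and $\sigma\le C\vep$, either alternative gives
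\begin{equation}\label{dens}
\mu(F_j\cap B_{2\vep}(x))\ge\vep^n/C_j
\end{equation}
whenever $x\in S_\gamma\cap B_{r_{j+1}}$ and either $m(x)=0$ or $Y\cdot\nu(x)<t_{j+1}$.

By \eqref{cacc}, $\int_{F_{j+1}}A^2d\mu\le C_jr^{-2}\mu(F_j)$. Let $\zeta_j$ be a cutoff in $(x,Y\cdot\nu)$ that equals $1$ on $F_{j+2}$ and $0$ outside $F_{j+1}$. Let $W$ be the varifold with weight $\zeta_j\mu$ and tangent planes $\nu^\perp$. Use \eqref{FV}, first with $X=\zeta_jx$ to bound $\bv{\zeta_j}$, to obtain
\[
\|\delta W\|(\mathbb R^N)\le C\av{|\nabla\zeta_j|+(1+A)\zeta_j}\le C_jr^{-1}\mu(F_j).
\]
By \eqref{iso} and \eqref{dens}, $r^{-n}\mu(F_{j+3}\cap S_\gamma)\le C_ja_j^{1+1/n}$. We also have $Q(\varphi)\ge c\|\varphi\|^2-C\int_{S_\gamma}\varphi^2$. So the upper bound in \eqref{cacc}, with $s=t_{j+3}$, yields
\[
a_{j+4}\le C_j\big(a_j^{1/n}+\vep^2r^{-2}\big)a_j .
\]
As long as $a_j\ge\vep^N$, this implies $a_{j+4}\le C_ja_j^{1+1/N}$. If $a_*$ is small, then $a_j<\vep^N$ for some $j=O(\log|\log\vep|)$. The conclusion follows from \eqref{dens}.
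\end{proof}

Let $\Gamma\subset\overline\Omega$ be the support of the limit of $\mu$. Lemma \ref{DG} with $Y=0$, together with \eqref{decay}, shows that
\begin{equation}\label{haus}
S_\gamma\to\Gamma\text{ in Hausdorff distance},\qquad V(\overline{B_r(x)}\times S^n)\ge cr^n\quad(x\in\Gamma,\ r\le1).
\end{equation}

\subsection{Rigidity in the ball}
From here to the end of Section 4, $\Omega=B_1$.

\begin{proposition}\label{rigid}
The set $\Gamma$ is either a rotation of $\Gamma_*$ or a sphere of radius less than $1$ in $\overline\Omega$. It separates $\Omega$ into two parts, on which $u\to h^+$ and $u\to h^-$. The measure $V$ is the normalized area of $\Gamma$, with the unit normal $\nu_\Gamma$ that points into the first part. Moreover, $\dv_\Gamma\nu_\Gamma=n\kappa$ and $\sigma/\vep\to\sigma_*|\Gamma|$.
\end{proposition}
\begin{proof}
\emph{Step 1: integration by parts.} Let $Y(x,\nu)$ satisfy $Y\cdot x=0$ on the \emph{boundary set} $\{|x|=1,\ x\cdot\nu=0\}$. Compare $\sum_iQ(p_i,mY_i)=-\vep^2\sigma\bv{Y\cdot\nu}$ with \eqref{SZ}. Together with \eqref{FV} and Proposition \ref{weak}(i), this gives
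\begin{equation}\label{ibp}
\av{\nabla\nu:DY}=\av{A^2Y\cdot\nu}+o(1),\qquad \av{\Pi:DX}=n\kappa\av{X\cdot\nu}+\bv{X\cdot x}+o(1)
\end{equation}
for such $Y$ and all $X(x,\nu)$.

Put $\Xi=\nu-\kappa x$, so that $D\Xi=\nabla\nu-\kappa\Pi$. Let $\mathfrak m\ge0$ be the limit of $|D\Xi|^2\mu$ on $\overline\Omega\times S^n$. By Proposition \ref{weak}(i), it is also the limit of $(A^2-n\kappa^2)\mu$.

Let $F=F_0(x)+X(x)\cdot\nu$, where the symmetric part of $\nabla X$ is $\ell(x)I$. Suppose that $\zeta X\cdot x=0$ on the boundary set. Apply \eqref{ibp} to $\zeta F_\nu$ and $\zeta F_x$. The matrix $\Pi\nabla\nu$ is symmetric with trace $\dv\nu$, so we obtain
\begin{equation}\label{jac}
\begin{gathered}
\mathcal B(F,\zeta)=\lim\big(\bv{\zeta(x\cdot F_x-F)}-\av{\zeta\mathcal JF}\big),\\
\mathcal JF=A^2F_0+\Pi:\nabla^2F_0+n\kappa(\ell-\nu\cdot\nabla F_0)+(\Pi:\nabla^2X)\cdot\nu .
\end{gathered}
\end{equation}

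We also note that, for a properly embedded submanifold $\Sigma\subset\mathbb R^N$,
\begin{equation}\label{null}
V\{(x,\nu):x\in\Sigma,\ \nu^\perp\not\subset T_x\Sigma\}=0 .
\end{equation}
Indeed, \eqref{FV} gives $|\int\Pi:\nabla X\,dV|\le C\sup|X|$ for $X=X(x)$. Apply this to $\nabla\dist(x,\Sigma)^2$, cut off at distance $r$, and let $r\to0$.

\emph{Step 2: the test functions.} Following \cite{WX}, set
\[
X_i=x_ix-\tfrac12(1+|x|^2)e_i,\qquad \phi_i=x_i-\kappa X_i\cdot\nu,\qquad \Psi=x\cdot\nu+\tfrac\kappa2(1-|x|^2).
\]
The field $X_i$ is tangent to $\partial\Omega$, with $\ell=x_i$ and $(\Pi:\nabla^2X_i)\cdot\nu=-n\nu_i$. By \eqref{ibp}, $\int\phi_i\,dV=0$. On the boundary set, $x\cdot(\phi_i)_x=\phi_i$ and $\Psi=0$. Moreover,
\[
\mathcal J\phi_i=(A^2-n\kappa^2)x_i,\qquad A^2\Psi-\mathcal J\Psi=(A^2-n\kappa^2)\,x\cdot\nu .
\]
Thus $\mathcal B(\phi_i,\zeta)=-\int x_i\zeta\,d\mathfrak m$ and $\lim\av{|D\Psi|^2}=\int(x\cdot\nu)\Psi\,d\mathfrak m$. Since $\sum_ix_i\phi_i=|\Pi x|^2+(x\cdot\nu)\Psi$,
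\[
0\le\sum_i\mathcal B(\phi_i,\phi_i)=-\int|\Pi x|^2d\mathfrak m-\lim\av{|D\Psi|^2}.
\]
Hence both terms on the right vanish, and $\mathcal B(\phi_i,\phi_i)=0$.

By Proposition \ref{weak}(ii) and the Cauchy--Schwarz inequality, $\mathcal B(\phi_i,\zeta)=0$ whenever $\int\zeta\,dV=0$. So $x\,\mathfrak m=eV$ for a constant vector $e$. If $e\ne0$, then both $x$ and $\nu$ are parallel to $e$, $V$-a.e. This contradicts \eqref{null} for the line $\mathbb Re$. Therefore $\mathfrak m$ is carried by $\{x=0\}$. This set is $V$-null by \eqref{null}, so $\av{|D\Xi|}\to0$.

\emph{Step 3: a single sphere.} For compactly supported $Y(x)$, \eqref{ibp} gives $\int Y\cdot\nu\,d\mathfrak m=\lim\av{D\Xi:DY}=0$. Thus $\int\nu\,d\mathfrak m=0$. Let $\Xi_0=\int\Xi\,dV$ and $\zeta=\Xi-\Xi_0$. Then
\[
0\le\sum_i\mathcal B(\zeta_i,\zeta_i)=-|\Xi_0|^2\int d\mathfrak m-n\kappa^2\int|\zeta|^2dV-\lim\bv{|\zeta|^2}.
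\]
All three terms vanish. Now \eqref{ibp} with $X=|\zeta|^2x$ gives $\int|\zeta|^2dV=0$, also when $\kappa=0$. So $\nu=\Xi_0+\kappa x$ holds $V$-a.e. If $\kappa\ne0$, then $x$ lies on the sphere $\Sigma=\{|\Xi_0+\kappa x|=1\}$. If $\kappa=0$, the choice $X=\Psi^2x$ shows that $x$ lies on the hyperplane $\Sigma=\Xi_0^\perp$.

By Proposition \ref{weak}(iii), $\Phi(u)$ is bounded in $BV$. It converges to $\sigma_*1_E$ for a set $E$ satisfying \eqref{vol}. By \eqref{BV}, $\sigma_*\nabla1_E$ is the $x$-marginal of $(\lim\sigma/\vep)\,\nu V$ in $\Omega$. Hence $\Sigma$ meets $\Omega$, and $E$ is one of the two components of $\Omega\setminus\Sigma$. By \eqref{null}, $V$ does not charge $\Sigma\cap\partial\Omega$. This identifies $V$ and $\lim\sigma/\vep$.

Finally, suppose that $\Sigma$ crosses $\partial\Omega$. Taking $X=x$ in \eqref{ibp} gives $\lim\bv1=|\Gamma|^{-1}\int_{\partial\Gamma}|\Pi x|>0$. The function $\Psi(x,\nu_\Gamma)$ equals a constant $\Psi_0$ on $\Gamma$, and the choice $X=(\Psi-\Psi_0)^2x$ gives $\Psi_0^2\bv1\to0$. So $\Psi_0=0$, and $\Gamma$ is orthogonal to $\partial\Omega$.
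\end{proof}

\section{Spectral analysis near the limiting interface}

\subsection{The second variation}
In this subsection, $\Gamma$ is the cap or a sphere that does not touch $\partial\Omega$, and $E$ is the region where $u\to h^+$. Consider the Jacobi form
\[
\mathcal B_\Gamma(\zeta)=\int_\Gamma(|\nabla\zeta|^2-n\kappa^2\zeta^2)-\int_{\partial\Gamma}\zeta^2 .
\]
It is nonnegative on functions of mean zero. For a sphere this is classical, and caps minimize relative perimeter at fixed volume in the ball \cite{BS}. Let $\cK$ be its null space on these functions, and $P_\cK$ the $L^2(\Gamma)$ projection onto $\cK$. Then
\begin{equation}\label{coer}
\mathcal B_\Gamma(\zeta)\ge c\|\zeta\|_{H^1}^2-C\Big(\int_\Gamma\zeta\Big)^2-C\|P_\cK\zeta\|^2 .
\end{equation}

For a sphere, $\cK$ is generated by translations and has dimension $N$. For the cap, it is generated by rotations and has dimension $N-1$. To see this, separate variables in $\Delta\zeta+n\kappa^2\zeta=\text{const}$, $\partial_\nn\zeta=\zeta$. Rotations account for angular degree one. Their radial profile is positive, which excludes higher degrees. In degree zero, the regular solutions are the affine functions of $|x|^2$. The boundary condition leaves only multiples of $1+|x|^2$, and this function has nonzero mean.

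Extend $\nu_\Gamma$ to a unit field near $\Gamma$ that is tangent to $\partial\Omega$ and has the symmetries of $(\Omega,E)$. Its flow gives coordinates $(s,t)\in\Gamma\times(-2r,2r)$. For small $\rho\in C^1(\Gamma)$, let
\[
\Theta_\rho(s,t)=(s,t+\rho(s)\chi(t)),
\]
where $\chi\in C_c^\infty(-2r,2r)$ equals $1$ on $[-r,r]$. We extend $\Theta_\rho$ by the identity.

Apply Lemma \ref{DG} at each point of $\Gamma$, with a translation or, on $\partial\Omega$, a rotation that equals $\nu_\Gamma$ there. We find that $\nu-\partial_t\to0$ uniformly on each $S_\gamma$. Hence $\{u=h_0\}$ is a graph that tends to $\Gamma$ in $C^1$, and all blow-ups along it are the planar front with normal $\nu_\Gamma$. By the implicit function theorem on each fiber and \eqref{decay}, there is $\rho\to0$ in $C^1$ such that $U=u\circ\Theta_\rho$ satisfies
\begin{gather}
|U-U_*(t/\vep)|+\vep|\nabla(U-U_*(t/\vep))|\to0\quad\text{uniformly for }|t|<2r,\label{c1}\\
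|U-h_\pm|+\vep|\nabla U|\le C(e^{-c\dist(x,\Gamma)/\vep}+\vep)\quad\text{on the respective sides of }\Gamma,\label{c2}
\end{gather}
and such that $\varphi=U-U_*(t/\vep)$ satisfies
\begin{equation}\label{orth}
\int_{-r}^r\varphi(s,t)\,U_*'(t/\vep)\,dt=0\qquad\text{for all }s\in\Gamma .
\end{equation}
With $G(s)=\int_{h_-}^sg$, the energy $\int(\vep^2|\nabla u|^2/2-G(u))$ of $u=U\circ\Theta_\rho^{-1}$ takes the form
\[
\mathcal E(\rho,U)=\int_\Omega\Big(\frac{\vep^2}2\,\mathbf a(x,\rho,\nabla\rho)\nabla U\cdot\nabla U-G(U)\Big)\,\mathbf j(x,\rho)\,dx .
\]
Here $\mathbf a$ and $\mathbf j$ are smooth and independent of $\vep$. The next lemma uses a fiberwise decomposition of the kind found in \cite{Ch}. In these coordinates, $o(1)$ information on the profile is enough.

\begin{lemma}\label{hess}
Let $\rho\to0$ in $C^1$, and let $U$ be any functions satisfying \eqref{c1} and \eqref{c2}. For $\varphi$ satisfying \eqref{orth}, the second derivative of $\mathcal E$ at $(\rho,U)$ in the direction $(\zeta,\varphi)$ is at least
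\[
\vep\sigma_*\mathcal B_\Gamma(\zeta)+c\|\varphi\|_\vep^2-o(\vep)\|\zeta\|_{H^1}^2 .
\]
The mixed derivative in the directions $(1,0)$ and $(\zeta,\varphi)$ is $O(\vep\|\zeta\|_{H^1}+\sqrt\vep\|\varphi\|_\vep)$.
\end{lemma}
\begin{proof}
The operator $-\partial^2-f_u(U_*,v^*)$ is coercive on the orthogonal complement of $U_*'$. Using a partition of unity in $t$ at scale $\sqrt\vep$, we see that the part quadratic in $\varphi$ is at least $c\|\varphi\|_\vep^2$.

In the other two parts, split off from $-G(U)$ the term $-G(h_+)1_E=\vep(n\kappa\sigma_*+o(1))1_E$. In what remains, restrict to $|t|<r$, replace $U$ by $U_*(t/\vep)$ and $g$ by $f(\cdot,v^*)$, and freeze all coefficients at $t=0$, $\rho=0$. By \eqref{c1} and \eqref{c2}, the error is $o(\vep\|\zeta\|_{H^1}^2+\sqrt\vep\|\zeta\|_{H^1}\|\varphi\|_\vep)$. Since $\partial_t$ is a unit field normal to $\Gamma$, we have
\begin{equation}\label{att}
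\mathbf a^{tt}=1+O(\rho^2+|\nabla\rho|^2)\qquad\text{at }t=0 .
\end{equation}

The mixed part has three terms. The one from $\mathbf a^{tt}$ vanishes by \eqref{att}. The one from $\mathbf a^{ts}$ vanishes by the $s$-derivative of \eqref{orth}. The one from $\mathbf j$ is exponentially small, by the equation for $U_*$.

The part quadratic in $\zeta$ is $\vep\sigma_*$ times the second derivative at $\rho=0$ of
\[
\int_\Gamma\tfrac12(\mathbf a^{tt}+1)\,\mathbf j+n\kappa|\Theta_\rho(E)| .
\]
By \eqref{att}, we may replace the integrand by $\sqrt{\mathbf a^{tt}}\,\mathbf j$, which is the area element of $\Theta_\rho(\Gamma)$. The resulting functional is critical at $\rho=0$, and its second variation is $\mathcal B_\Gamma$. The last assertion follows from the same splitting and \eqref{c2}.
\end{proof}

Return to the solution $u$. Every smooth $W$ is the derivative of $U\circ\Theta_\rho^{-1}$ in a unique direction $(\zeta,\varphi)$ satisfying \eqref{orth}, namely $W\circ\Theta_\rho=\varphi-\zeta\chi\,u_t\circ\Theta_\rho$. As $u$ is a critical point, the corresponding second derivative is $Q(W)$. Moreover,
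\[
\|W\|^2\le C(\|\varphi\|^2+\|\zeta\|^2/\vep),\qquad (m,W)=-\sigma_*\int_\Gamma\zeta+o(\|\zeta\|)+O(\sqrt\vep\|\varphi\|).
\]
By \eqref{coer} and Lemma \ref{hess}, $Q(W)+k(m,W)^2\ge c\vep^2\|W\|^2$ whenever $P_\cK\zeta=0$. Therefore
\begin{equation}\label{gap}
L_k\text{ has at most }\dim\cK\text{ eigenvalues above }-c\vep^2 .
\end{equation}

\subsection{Exclusion of interior droplets}
For the Cahn--Hilliard equation, interior droplets drift exponentially slowly \cite{AF}. Here we have to detect an eigenvalue of that size for a non-self-adjoint operator.

\begin{proposition}\label{nodrop}
The set $\Gamma$ is a rotation of $\Gamma_*$.
\end{proposition}
\begin{proof}
Suppose that $\Gamma$ bounds a closed ball $\mathcal O\subset\overline\Omega$. Let $h\in\{h_-,h_+\}$ be the well outside $\mathcal O$, and put $a=\sqrt{-g'(h)}$. Then
\begin{equation}\label{LD}
\vep\log|u-h|\to-a\dist(x,\mathcal O)\qquad\text{uniformly on }\overline\Omega .
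\end{equation}
The upper bound follows from \eqref{haus}, the weighted energy estimate with weight $e^{a'\dist(x,\mathcal O)/\vep}$ for $a'<a$, and local elliptic estimates. For the lower bound, let $x_0$ be the center of $\mathcal O$. Outside a slightly smaller ball, compare with a multiple of $e^{-a'|x-x_0|/\vep}$, where $a'>a$. This is a subsolution with negative normal derivative on $\partial\Omega$.

\emph{Step 1: $\mathcal O$ does not touch $\partial\Omega$.} Suppose that it touches at $x_*$, and put $\Phi_h=\Phi(u)-\Phi(h)$. Multiplying the equation by $\nabla u$ and using \eqref{front}, we get
\[
\int_{\partial\Omega}(m^2+q^2+2\vep w\Phi_h)\,x\cdot x_*=0 .
\]
Let $\chi$ be a cutoff in $B_r(x_*)$ that equals $1$ near $x_*$. Where $\chi\ne1$, the integrand is exponentially small. Poincar\'e's inequality on $\partial\Omega$ gives
\[
\vep\int_{\partial\Omega}\chi|\Phi_h|\le Cr\int_{\partial\Omega}\chi qm+e^{-c/\vep}.
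\]
For small fixed $r$, it follows that $\int_{\partial\Omega}\chi q^2\le e^{-c/\vep}$. This contradicts \eqref{LD} near $x_*$.

\emph{Step 2: approximate eigenfunctions.} Put $\alpha=\exp(-a\dist(\mathcal O,\partial\Omega)/\vep)$. Correct $p_i=\vep\partial_iu$ to $W_i=p_i+B_i$, where
\[
\vep^2\Delta B_i=a^2B_i,\qquad \partial_\nn B_i=-\partial_\nn p_i .
\]
By \eqref{LD} and comparison with a radial solution, $|B_i|\le\alpha^{1-o(1)}e^{-a(1-|x|)/\vep}$. Hence $|u-h||B_i|\le\alpha^{2-o(1)}$. We claim that
\begin{equation}\label{quasi}
\|LW_i\|_\infty+|(1,W_i)|+|(b,W_i)|\le\alpha^{2-o(1)}.
\end{equation}
The first bound holds because $LW_i=(g'(u)+a^2)B_i$. For the others, write $1$ or $b$ as a multiple of $g'(u)$ plus a function $F(u)$ with $F(h)=0$. Then use $\int g'(u)W_i=\int LW_i$ and $\int F(u)p_i=\vep\int_{\partial\Omega}x_i\int_h^uF$.

The matrix $\mathsf M_{ij}=(LW_i,W_j)$ is symmetric. Green's formula gives
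\[
\operatorname{tr}\mathsf M=\vep^2\int_{\partial\Omega}m^2+\sum_i\int(\vep^2|\nabla B_i|^2+a^2B_i^2)+O(\alpha^{3-o(1)}).
\]
Testing the equation for $B_i$ with $x_i$, we find
\[
\sum_i\int(\vep^2\partial_iB_i+a^2x_iB_i)=-\vep^3\int_{\partial\Omega}u_{\nn\nn}=\vep\int_{\partial\Omega}g(u).
\]
Since $g(u)$ has one sign on $\partial\Omega$, the right side has size $\alpha^{1+o(1)}$ by \eqref{LD}. So the largest eigenvalue $\lambda$ of $\mathsf M$ satisfies $\lambda\ge\alpha^{2+o(1)}$.

\emph{Step 3: an unstable eigenvalue.} Let $Z=C\vep^2\ge2\lambda_1$, $\mathcal R=Z(Z-\cA)^{-1}$ and $\mathbf w_i=(W_i,-\tau\overline W_i)$. By \eqref{quasi}, $(\mathcal R-1)\mathbf w_i=Z^{-1}\mathcal R\cA\mathbf w_i=O(\alpha^{2-o(1)})$. Also, $(W_i,W_j)=(\sigma/N)(\delta_{ij}+o(1))$. By Theorem \ref{comp}(i) and \eqref{gap}, $Z(Z-L_k)^{-1}$ has exactly $N$ eigenvalues tending to $1$, and the others stay away from $1$. Thus the resolvent of $\mathcal R$ is bounded on a small fixed circle about $1$, and the associated Riesz projection $P$ has rank $N$. Consequently,
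\[
(\varphi_j,\psi_j):=P\mathbf w_j=\mathbf w_j+O(\alpha^{2-o(1)}).
\]
Let $\mathsf A$ be the matrix of $\cA$ in this basis. By \eqref{At},
\[
\sum_l\mathsf A_{lj}\varphi_l=L\varphi_j+b\psi_j,\qquad \psi_j-\bar\psi_j=\sum_l\mathsf A_{lj}(d\Delta)^{-1}(\psi_l+\tau\varphi_l).
\]
Pair the first equation with $W_i$ and insert the second. Since $W_l/\sqrt\sigma\rightharpoonup0$ and $\Delta^{-1}$ is compact, \eqref{quasi} gives
\[
(I+o(1))\,\frac\sigma N\,\mathsf A=\mathsf M+O(\alpha^{4-o(1)})=\mathsf M+o(\lambda).
\]
Choose a circle about $\lambda$, of radius at most $\lambda/2$, at distance at least $c\lambda$ from $\operatorname{spec}\mathsf M$. By Rouch\'e's theorem, $(\sigma/N)\mathsf A$ has an eigenvalue inside it. This contradicts stability.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{convex}]
Part (i) is contained in Theorem \ref{comp}. The energy bound is Proposition \ref{weak}(iii). Integrating \eqref{front} gives $\vep w\Phi(h_+)=-J(\eta)+O(\delta)$, and hence
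\begin{equation}\label{GT}
v=v^*-\vep w\sigma_*/J'(v^*)+o(\vep).
\end{equation}
Hausdorff convergence and $\mathcal H^n(\Gamma)<\infty$ follow from \eqref{haus}.

Suppose that $\Gamma$ is disconnected. Then some smooth $\zeta(x)$ with $\int\zeta\,dV=0$ is locally constant and nonzero near $\Gamma$. Proposition \ref{weak}(ii) gives $\av{A^2\zeta^2}+\bv{\zeta^2}\to0$. Now \eqref{FV} with $X=\zeta^2x$ gives $\av{\zeta^2}\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{rigid} and \ref{nodrop}, \eqref{haus} and \eqref{GT}, every sequence of stable patterns has, after rotation, the limits stated in (i) and (ii). It remains to prove (iii), uniqueness, symmetry and existence.

\emph{Step 1: the spectrum.} For each rotation field $Y$, the pair $(Y\cdot\nabla u,0)$ lies in $\ker\cA$, and $Y\cdot\nabla u\in\ker L_k$. By Proposition \ref{rigid}, these functions span a space of dimension at least $N-1$. Take $Z=C\vep^2$ in Theorem \ref{comp}(i) and use \eqref{gap}. It follows that the eigenvalue $0$ of $\cA$ has algebraic multiplicity exactly $N-1$, and that every other eigenvalue $z=O(\vep^2)$ has $\re z\le-c\vep^2$.

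Now suppose that eigenvalues $z$ satisfy $-c\vep^2\le\re z\le0$ and $|z|/\vep^2\to\infty$. They are bounded, because $\cA$ is a bounded perturbation of a self-adjoint operator. By Lemma \ref{fast}, $z\to0$. With $Z=|z|$, the eigenvalue $Z/(Z-z)$ of $Z(Z-\cA)^{-1}$ tends to the nonreal number $1/(1\pm i)$. This contradicts Theorem \ref{comp}(i).

Thus the kernel is the tangent space of the rotation orbit, $0$ is semisimple, and the remaining spectrum lies in the open left half-plane. Under these conditions, the principle of linearized stability for manifolds of equilibria \cite[Theorem 2.1]{PSZ} gives the last assertion of (iii).

\emph{Step 2: uniqueness and symmetry.} Let $u_1,u_2$ be two sequences of stable patterns with the same $\vep$ and $d$, both rotated so that they converge to the same cap. Represent them as $(\rho_i,U_i)$, as in Section 4.1. A further rotation $e^Y$, with $|Y|\le r_\vep$ and $r_\vep\to0$ slowly, changes $P_\cK\rho_i$ to $Y\cdot\nu_\Gamma+o(r_\vep)$. By Brouwer's theorem, we may assume that $P_\cK\rho_i=0$. Put
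\[
\zeta=\rho_2-\rho_1,\qquad\varphi=U_2-U_1,\qquad \mathcal N^2=\vep\|\zeta\|_{H^1}^2+\|\varphi\|_\vep^2 .
\]
Write $\mathcal E_\eta$ to show the dependence of the energy on $\eta$. By \eqref{GT}, $\eta_2-\eta_1=o(\vep)$. So Lemma \ref{hess} applies to $\mathcal E_{\eta_1}$ along the whole segment from $(\rho_1,U_1)$ to $(\rho_2,U_2)$. For smooth $F$, the derivative of $\int F(U)\mathbf j$ at any point of this segment, in any direction $(\zeta',\varphi')$, equals
\begin{equation}\label{dF}
-\big(F(h^+)-F(h^-)\big)\int_\Gamma\zeta'+o(\|\zeta'\|)+O(\|\varphi'\|).
\end{equation}

The derivative of $\mathcal E_{\eta_i}$ at $(\rho_i,U_i)$ vanishes in every direction. Subtract these two equations for the direction $(1,0)$. By \eqref{dF}, the $\eta$-derivative of this expression is $J'(v^*)|\Gamma|+o(1)$. So Lemma \ref{hess} gives
\[
|\eta_2-\eta_1|\le C\sqrt\vep\,\mathcal N .
\]
The mass constraint in \eqref{scalar} and \eqref{dF} with $F(s)=s$ then give $\int_\Gamma\zeta=o(\mathcal N/\sqrt\vep)$. Next subtract the two equations for the direction $(\zeta,\varphi)$. By Lemma \ref{hess}, \eqref{coer} and \eqref{dF},
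\[
c\mathcal N^2\le|\eta_2-\eta_1|\cdot o(\mathcal N/\sqrt\vep)=o(\mathcal N^2).
\]
Hence $u_1=u_2$ for small $\vep$, which proves uniqueness up to rotation. The normalization $P_\cK\rho=0$ is preserved by the orthogonal maps that fix the axis of the cap. So the normalized pattern is invariant under these maps.

\emph{Step 3: existence.} We may modify $f$ so that it equals $-u$ for large $|u|$, without changing its sign or its patterns. Put
\[
f^s(u,v)=sf(u,v)+(1-s)\big(f(u,v^*)+v-v^*\big),\qquad0\le s\le1 .
\]
On a small interval about $v^*$, these functions satisfy (A1)--(A3) and $J'(v^*)>0$, uniformly in $s$. The preceding arguments are unchanged if $s$ varies along the sequence. Their conclusions therefore hold for all $\vep\le\bar\vep$, $d\ge d_0$ and $s\in[0,1]$. Fix such $\vep$ and $d$, and let $\mathcal S$ be the set of $s$ for which a stable pattern exists.

First, $0\in\mathcal S$. Let $G_*(u)=\int_{h^-}^uf(\cdot,v^*)\le0$, and let $u$ minimize
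\[
\int_\Omega\Big(\frac{\vep^2}2|\nabla u|^2-G_*(u)+\frac\delta2u^2\Big)+\frac{|\Omega|}{2\tau}(M-v^*-\tau\bar u)^2 .
\]
Then $u$ solves \eqref{scalar} for $f^0$. Comparison with a planar front shows that the minimum is $O(\vep)$. So $\eta\to v^*$, $u$ is nonconstant, and $u$ is bounded by the maximum principle. Since $b=1$, an eigenvalue with $\re z>0$ would satisfy
\[
z\|\varphi\|^2+Q(\varphi)+\tau\big(z(z-d\Delta)^{-1}\varphi,\varphi\big)=0,\qquad\varphi\ne0 .
\]
The real part of the last term is at least $\tau|\Omega||\bar\varphi|^2$, and minimality gives $Q(\varphi)+\tau|\Omega||\bar\varphi|^2\ge0$. So there is no such eigenvalue, and the pattern is stable.

Second, $\mathcal S$ is closed. Stable patterns form a precompact set by elliptic estimates, and they stay away from the constants by (i). Their limits are stable, since an unstable eigenvalue persists under perturbation.

Third, $\mathcal S$ is open. Let $u_0$ be a stable pattern for $s_0$, and write \eqref{scalar}, with $\eta$ eliminated, as $\mathcal F_s(u)=0$. The derivative $L-\tau b\otimes1/|\Omega|$ has Fredholm index zero. By Step 1, its kernel has a basis $Y_j\cdot\nabla u_0$, $1\le j\le N-1$, where the $Y_j$ are rotation fields. These functions also span the cokernel, since $(b,Y_j\cdot\nabla u_0)=0$. For $s$ near $s_0$, the implicit function theorem gives $u$ near $u_0$ and numbers $c_j$ with
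\[
\mathcal F_s(u)=\sum_jc_j\,Y_j\cdot\nabla u_0 .
\]
By rotation invariance, $(\mathcal F_s(u),Y_j\cdot\nabla u)=0$ for every $j$. Hence all $c_j$ vanish, and $u$ is a pattern. Its $N-1$ rotational modes exhaust the spectrum near $0$, and the rest of the spectrum remains in the open left half-plane. So $u$ is stable.

Therefore $\mathcal S=[0,1]$, and the proof is complete.
\end{proof}

We end with two questions that are not settled here.

\begin{remark}\upshape
(a) The Schatten estimates of Section 2 use $d\ge d_0$. This includes the scaling of \cite{MJE} and is uniform as $d\to\infty$. It does not include the regime $d=O(\vep)$, which is also considered in \cite{HLY}.

(b) Theorem \ref{main} determines the stable nonconstant steady states and the dynamics near them. Constant states may be stable too, and we do not prove that solutions with general initial data converge to a steady state.
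\end{remark}

\end{document}
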